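\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,left=3.5cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Symmetric solutions and reflections in space-time]
{Symmetric solutions of evolution equations\\ and reflections in space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruell, Ehrnstr\"om, Geyer and Pei proved that spatially symmetric solutions of
$P(D)u_t=F(D,u)$ are travelling waves, provided that $P$ and $F$ have opposite
parity and solutions are determined by their initial data. We give a proof of a
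few lines which applies equally to local and nonlocal equations, to any
dimension, and to systems. The equation is used once, to see that each point on
the axis of symmetry is a centre of symmetry of the solution in space-time.
Differentiation with respect to the centre then gives a transport equation with
constant speed. The two companion principles, for equal and for mixed parity,
are proved as well. The argument extends to weak solutions, and shows that the
axis need not be assumed to have any regularity in time.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns solutions of the evolution equation
\begin{equation}\label{eq:main}
  P(D)u_t=F(D,u)
\end{equation}
that are mirror symmetric in space at every instant. Here $u=u(t,x,y)$, where
$t$ runs through an interval $I\ni0$ of positive length, $x\in\R^q$ and
$y\in\R^r$, with $q\ge1$ and $r\ge0$. We put $D=-\ii\nabla_{x,y}$. The operator
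$P(D)$ is a Fourier multiplier, and
\begin{equation}\label{eq:form}
  F(D,u)=\sum_{k=1}^{l}h_k(D)\,
  \Phi_k\big(g_{1,k}(D)u,\dots,g_{n_k,k}(D)u\big),
\end{equation}
with Fourier multipliers $h_k(D)$, $g_{j,k}(D)$ and functions $\Phi_k$ acting
pointwise. The variable $y$ is never moved, so we omit it and write $\nabla$ for
$\nabla_x$. A solution is \emph{spatially symmetric}, with \emph{axis}
$\la\in C^1(I,\R^q)$, if
\[
  u(t,x)=u(t,2\la(t)-x)\qquad\text{for all }t\in I,\ x\in\R^q,
\]
and it is \emph{steady with speed} $c\in\R^q$ if $u(t,x)=u(0,x-ct)$.

The symmetry of steady waves is an old subject, see \cite{Garabedian,CS} for
periodic and solitary water waves. The opposite implication was taken up by
Ehrnstr\"om, Holden and Raynaud \cite{EHR}, who found a parity condition under
which symmetric solutions of local equations on the line are steady. Bruell,
Ehrnstr\"om, Geyer and Pei \cite{BEGP} extended this principle to nonlocal
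equations, higher dimensions and systems, and added two more. Our purpose is to
give a simpler proof of their main result, the principle (P1), in that
generality.

Let $\widetilde F$ be the operator obtained from \eqref{eq:form} on replacing
$\xi$, the variable dual to $x$, by $-\xi$ in every symbol. We call $F$
\emph{even} if $\widetilde F=F$ and \emph{odd} if $\widetilde F=-F$, and
likewise for $P$. This contains the definitions in \cite{BEGP}. For a local
operator $\bar F(u,u_x,u_{xx},\dots)$ it reads
\[
  \bar F(a_0,-a_1,a_2,\dots)=\pm\bar F(a_0,a_1,a_2,\dots).
\]
If each $\Phi_k$ is the product of its arguments, then \eqref{eq:form} is a
pseudo-product in the sense of \cite{BEGP}, and $\widetilde F=\pm F$ is the
condition imposed there on the Fourier side.

Uniqueness has its usual meaning:
\begin{itemize}
\item[(U)] two solutions with the same initial data agree, forward in time, for
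as long as both exist.
\end{itemize}
As \eqref{eq:main} is autonomous, any instant may serve as the initial one.

\begin{theorem}[Principle (P1)]\label{thm:P1}
Let $P$ and $F$ have opposite parity, and assume \textup{(U)}. Then a spatially
symmetric solution of \eqref{eq:main} is steady with speed $\dot\la(t_0)$, for
every $t_0\in I$.
\end{theorem}

This comprises \cite[Theorems 1.1, 2.4 and 3.1]{BEGP}. In that paper the
interval of uniqueness is left unspecified, and the proofs restart the equation
at an arbitrary time. One could also read the hypothesis there more narrowly, as
comparing only solutions defined on all of $I$, with data at $t=0$.
Remark~\ref{rem:narrow} proves the theorem under that reading too.

The earlier proofs known to us all insert the moving reflection
$x\mapsto2\la(t)-x$ into the equation, and compare the outcome with
\eqref{eq:main} in order to extract the steady equation
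$F(D,u)=-P(D)(\dot\la\cdot\nabla u)$. In \cite{EHR,BEGP} a travelling wave is
then built from one profile of $u$, checked to be a solution, and identified
with $u$ by uniqueness. For nonlocal operators this is carried out on the
Fourier side, with inductions over iterated convolutions. Pei \cite{Pei} found a
more direct ending, developed further by Pei, Xiao and Zhang \cite{PXZ1,PXZ2}.
The comparison also yields $P(D)(u_t+\dot\la\cdot\nabla u)=0$. If $P(D)$ is
injective, this can be integrated, and the steady equation at two different
times then shows that the speed is constant.

Our proof does not insert the moving reflection into the equation. It derives no
steady equation, constructs no travelling wave, and does not invert $P(D)$. We
use instead the rigid reflections of space-time in the points $(s,\la(s))$,
which map solutions to solutions and therefore leave $u$ unchanged. The rest is
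the chain rule.

The first of these steps is a classical fact about reversible systems: an orbit
that meets the fixed set of a reversing symmetry is symmetric in time. See
Devaney \cite{Devaney} and the survey \cite{LR}, and \cite{WY,BFM} for uses of
reversibility in water waves. What we have not seen before is the deduction of
(P1) by letting the centre of reflection vary.

For completeness we also prove the other two principles, which comprise
\cite[Theorems 1.2, 2.7 and 3.2]{BEGP} and
\cite[Theorems 1.3, 2.8 and 3.3]{BEGP}, respectively. For these we follow the
local arguments of \cite{BEGP}, in a form that needs no separate nonlocal
version.

\begin{theorem}[Principle (P2)]\label{thm:P2}
Let $P$ and $F$ have the same parity, and assume \textup{(U)}. Then a spatially
symmetric solution of \eqref{eq:main} is symmetric about the fixed axis $\la(0)$
for all $t\ge0$ in $I$.
\end{theorem}

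\begin{theorem}[Principle (P3)]\label{thm:P3}
Let $u$ be a spatially symmetric solution of
\[
  u_t=F_1(D,u)+F_2(D,u),
\]
where $F_1$ is odd and $F_2$ is even. Then $F_1(D,u)=-\dot\la\cdot\nabla u$ at
every instant. If, on the line, $F_1(D,u)=(f(u))_x$ with $f'$ injective on the
range of $u$, then $u$ is independent of $x$. If moreover $F_2=\partial_xG$ with
$G$ of the form \eqref{eq:form}, then $u$ is constant.
\end{theorem}

Section~\ref{sec:scalar} contains the proofs of the three theorems.
Section~\ref{sec:systems} deals with systems, including the free-boundary Euler
equations, and Section~\ref{sec:weak} with weak solutions and arbitrary axes.

Before Section~\ref{sec:weak}, solutions are real or complex classical
solutions, in particular of class $C^1$. Like \cite{BEGP}, we do not fix the
function class. We ask that the operators be defined on it, and that it be
preserved by translations and reflections of $t$ and $x$, as the usual
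conditions of smoothness, spatial decay or periodicity are.

\section{The scalar case}\label{sec:scalar}

From now on we write $P$ and $F(u)$ for $P(D)$ and $F(D,u)$.

\subsection{Local and nonlocal operators}
For $b\in\R^q$ let $R_b\phi(x)=\phi(2b-x)$. Since
$\widehat{R_b\phi}(\xi)=e^{-2\ii b\cdot\xi}\,\hat\phi(-\xi)$, every multiplier
satisfies $m(D)R_b=R_b\widetilde m(D)$, where $\widetilde m(\xi)=m(-\xi)$.
Pointwise operations commute with $R_b$. Moving $R_b$ to the left through
\eqref{eq:form} thus gives $F(R_b\phi)=R_b\widetilde F(\phi)$. Hence
\begin{equation}\label{eq:parity}
  F(R_b\phi)=\pm R_bF(\phi),
\end{equation}
with the upper sign for even $F$ and the lower sign for odd $F$. The same holds
for $P$.

\subsection{The three principles}

\begin{proof}[Proof of Theorem \ref{thm:P1} (Principle (P1))]
Let $s\in I$, and let $\eps=\pm1$ be the parity of $P$. The function
$v(t)=R_{\la(s)}u(2s-t)$ solves \eqref{eq:main}, since by \eqref{eq:parity}
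\[
  Pv_t=-\eps R_{\la(s)}F\big(u(2s-t)\big)=F(v).
\]
It equals $u$ at $t=s$, so (U) gives
\begin{equation}\label{eq:centre}
  u(t,x)=u\big(2s-t,\,2\la(s)-x\big)
  \qquad\text{whenever }t,\ 2s-t\in I,
\end{equation}
first for $t\ge s$, and then for $t\le s$ by reading the identity from right to
left.

Fix an interior point $t_0$ of $I$ and put
$L=\partial_t+\dot\la(t_0)\cdot\nabla$. Differentiating \eqref{eq:centre} with
respect to $s$, at $s=t=t_0$, we find $Lu(t_0,\cdot)=0$. Applying $L$ to
\eqref{eq:centre} instead, and then choosing $s=(t+t_0)/2$, we obtain
\begin{equation}\label{eq:spread}
  (Lu)(t,x)=-(Lu)\big(t_0,\,2\la(s)-x\big)=0
\end{equation}
for every interior $t$. Thus $u$ is steady with speed $\dot\la(t_0)$. End points
of $I$ are included by continuity of $u$ and $\dot\la$.
\end{proof}

In particular $(\dot\la(t_0)-\dot\la(t_1))\cdot\nabla u=0$ for all
$t_0,t_1\in I$. On the line, $\dot\la$ is therefore constant unless $u$ is.

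\begin{proof}[Proof of Theorem \ref{thm:P2} (Principle (P2))]
By \eqref{eq:parity}, $R_{\la(0)}u$ is a solution. It has the same initial data
as $u$, and so equals $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P3} (Principle (P3))]
The function $u(t,\la(t)+x)$ is even in $x$, hence so is its time derivative. In
other words,
\begin{equation}\label{eq:w}
  w:=u_t+\dot\la\cdot\nabla u\quad\text{is even about }\la(t).
\end{equation}
The equation reads $w-F_2(u)=F_1(u)+\dot\la\cdot\nabla u$. By \eqref{eq:parity}
the left side is even about $\la(t)$ and the right side is odd, so both vanish.

For $F_1(u)=(f(u))_x$ this says that $(f'(u)+\dot\la)u_x=0$. If $u_x(t,\cdot)$
were non-zero on some interval, then $f'(u)$, and hence $u$, would be constant
there, which is absurd. So $u_x=0$. Finally, $G$ commutes with translations, so
$G(u)$ is independent of $x$ as well, and $F_2=\partial_xG$ gives $u_t=0$.
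\end{proof}

\begin{remark}\label{rem:narrow}
Suppose, in place of (U), only that $u$ is the sole solution on the whole of $I$
with the data $u(0,\cdot)$. The proof of Theorem~\ref{thm:P2} is unchanged, and
gives the conclusion on all of $I$. If $I=\R$, the proof of
Theorem~\ref{thm:P1} is also unchanged, provided that this uniqueness holds for
all data. For other $I$ the reflected solution lives on a different interval.
Theorem~\ref{thm:P1} then follows from \eqref{eq:w}, by a condensed form of the
argument in \cite{EHR}. As in \cite{BEGP}, we take $u$ smooth enough for
$P\nabla u$ to be defined.

\begin{proof}
The two sides of $Pw=F(u)+P(\dot\la\cdot\nabla u)$ have opposite parity about
$\la(t)$, so both vanish. Since $P$ and $F$ commute with translations, the
vanishing of the right side at $t=0$ says that $u(0,x-ct)$, with $c=\dot\la(0)$,
is a solution on $I$. It is therefore $u$. Now $w=(\dot\la-c)\cdot\nabla u$ is
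odd as well as even, hence zero, so $c$ may be replaced by any $\dot\la(t_0)$.
\end{proof}
\end{remark}

\begin{remark}
For injective $P$, Pei's argument has the advantage of not requiring uniqueness.
In the generality of Theorem~\ref{thm:P1}, however, uniqueness cannot be
dropped. The equation $u_{xt}=-(u+u_{xx})u_{xx}$ has $P$ odd and $F$ even, and
its solution $u=2t+\cos(x-t^2)$ is spatially symmetric but not steady.
\end{remark}

\section{Vector-valued equations}\label{sec:systems}

Let $u=(u_1,\dots,u_n)$ solve $P_i\partial_tu_i=F_i(u)$, $1\le i\le n$, with all
components symmetric about the same axis. The computations in
Section~\ref{sec:scalar} can be read row by row, with $\eps$ depending on $i$.
Hence Theorem~\ref{thm:P1} holds if $P_i$ and $F_i$ have opposite parity for
each $i$, and Theorem~\ref{thm:P2} holds if they have the same parity for each
$i$. Remark~\ref{rem:narrow} and the first assertion of Theorem~\ref{thm:P3}
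carry over in the same way. These are the vector-valued principles of
\cite[Section~4]{BEGP}.

\subsection{Euler equations}
The proof of Theorem~\ref{thm:P1} uses the form \eqref{eq:main} only to see that
reflected solutions are solutions, so it also applies to free-boundary problems.
Consider
\begin{equation}\label{eq:euler}
\begin{gathered}
  u_t+uu_x+vu_y=-p_x,\qquad v_t+uv_x+vv_y=-p_y-g,\qquad u_x+v_y=0,\\
  v=\eta_t+u\eta_x\ \text{ and }\ p=0\ \text{ on }y=\eta(t,x),
  \qquad v=0\ \text{ on }y=-d,
\end{gathered}
\end{equation}
in the domain $-d<y<\eta(t,x)$, with $g\ge0$. A solution is \emph{horizontally
symmetric} if, for some $\la\in C^1(I)$, the functions $u$ and $\eta$ are even
and $v$ is odd about $x=\la(t)$. The map
\begin{equation}\label{eq:eulermap}
  (u,v,\eta,p)\longmapsto(u,-v,\eta,p)(2s-t,\,2b-x,\,y)
\end{equation}
multiplies all terms in each equation of \eqref{eq:euler} by a common sign, and
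so preserves solutions.

\begin{proposition}
Suppose that \textup{(U)} holds, with data $(u,v,\eta)$, in a class of $C^1$
solutions of \eqref{eq:euler} that is preserved by the maps
\eqref{eq:eulermap}. Then every horizontally symmetric solution in this class is
steady.
\end{proposition}

\begin{proof}
For $b=\la(s)$, the map \eqref{eq:eulermap} fixes the data at time $s$. By (U),
the identity \eqref{eq:centre} holds for $\eta$ and $u$, and with a minus sign
for $v$. The two differentiations in the proof of Theorem~\ref{thm:P1} give
$L\eta=0$, and $Lu=Lv=0$ in the fluid. So the domain and the velocity travel
with speed $\dot\la(t_0)$. The same is true of $p$, because the velocity
determines its gradient and $p=0$ on the surface.
\end{proof}

In \cite[Proposition 4.5]{BEGP}, uniqueness is quoted from \cite{CoSh} for
Sobolev solutions under the Rayleigh--Taylor sign condition on the pressure. We
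have kept uniqueness as a hypothesis, and note only that \eqref{eq:eulermap}
preserves both Sobolev regularity and that sign condition. Unlike in
\cite{BEGP}, no pressure has to be constructed for a comparison wave.

\section{Weak solutions}\label{sec:weak}

Weak versions of (P1) are proved in \cite{EHR,Geyer,PXZ1,PXZ2} by computations
with test functions, one equation at a time. The identity \eqref{eq:centre} is
linear in $u$ and so survives mollification, which makes such computations
unnecessary. At the same time we can discard all assumptions on the axis.

\begin{theorem}[Principle (P1) for weak solutions]
Consider a class of solutions, continuous in time with values in
$\mathcal D'(\R^{q+r})$, which satisfies \textup{(U)} and is preserved by all
maps $u\mapsto R_bu(2s-\cdot)$. Let $u$ belong to this class, and suppose that
$u(t)=R_{\la(t)}u(t)$ on $I$ for an arbitrary function $\la\colon I\to\R^q$.
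Then $u$ is steady.
\end{theorem}

\begin{proof}
Let $N$ be the space of all $\beta\in\R^q$ with $\beta\cdot\nabla u\equiv0$.
Translations along $N$ do not change $u$, so after projecting we may assume that
$\la$ takes values in $N^\perp$. As before, (U) gives \eqref{eq:centre}.

The graph of $\la$ over the interior of $I$ is uncountable, so it has a
non-isolated point $z_0=(t_0,\la(t_0))$. Choose points $z_n\ne z_0$ of the graph
such that $z_n\to z_0$ and $(z_n-z_0)/|z_n-z_0|$ converges to a unit vector
$(\alpha,\beta)\in\R\times N^\perp$. Put $L=\alpha\partial_t+\beta\cdot\nabla$.

Let $u_\delta$ be the convolution of $u$ with a radial mollifier of radius
$\delta$ in all variables, including time. It is smooth and satisfies
\eqref{eq:centre} with $I$ replaced by
$I_\delta=\{t:\operatorname{dist}(t,\R\setminus I)>\delta\}$. For small
$\delta$, large $n$ and any $z=(t_0,x)$, therefore,
\[
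  u_\delta(2z_n-z)=u_\delta(z)=u_\delta(2z_0-z).
\]
Dividing the difference of the outer terms by $|z_n-z_0|$ and letting
$n\to\infty$, we get $Lu_\delta(t_0,\cdot)=0$. Then $Lu_\delta=0$ on $I_\delta$
as in \eqref{eq:spread}, and $\delta\to0$ gives $Lu=0$. If $\alpha$ were zero,
the unit vector $\beta$ would lie in both $N$ and $N^\perp$. Hence $\alpha\ne0$,
and $u$ is steady with speed $\beta/\alpha$.
\end{proof}

The invariance of the class is a real restriction. It generally fails for
solutions selected by an entropy condition, which distinguishes a direction of
time, and we make no claim about those.

\end{document}
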